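\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}

\title{A short proof that spheres in $\R^n$ need $n+1$ colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Cherkashin and Voronov that, for
$n\geq3$, the unit-distance graph on a sphere of radius $r>1/2$ in $\R^n$
cannot be colored with $n$ colors. All dimensions and radii are treated at
once. The implicit function theorem turns a coloring into a closed cover, and
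one application of the Borsuk--Ulam theorem shows that no such cover exists.
\end{abstract}

\section{Introduction}

Write $S^{n-1}(r)$ for the set of vectors of length $r$ in $\R^n$. A coloring
of this sphere is \emph{proper} if points at Euclidean distance one always get
different colors. The chromatic number $\chi(S^{n-1}(r))$ is the least number
of colors in a proper coloring. The color classes may be arbitrary sets.

The bound $\chi(S^{n-1}(r))\geq n$ for $r>1/2$ is due to
Lov\'asz~\cite{Lovasz}, who also found radii arbitrarily close to $1/2$ that
require $n+1$ colors. On the two-dimensional sphere, three colors were ruled out
by Simmons~\cite{Simmons} for $r\geq1/\sqrt3$ and by Cherkashin and
Voronov~\cite{CV24} for all $r>1/2$. The same two authors recently settled the
general case, answering a question of Lov\'asz.

\begin{theorem}[Cherkashin and Voronov~\cite{CV26}]\label{thm:main}
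If $n\geq3$ and $r>1/2$, then
\[
\chi\bigl(S^{n-1}(r)\bigr)\geq n+1.
\]
\end{theorem}

Equality holds when $r$ is close enough to $1/2$,
see~\cite[Corollary~1.2]{CV26}.

The proof in~\cite{CV26} has two cases. For $r<1/\sqrt2$, a recurrence for
latitudes and an induction on the dimension embed iterated generalized Mycielski
graphs in spheres of a dense set of radii. Stiebitz's theorem on these graphs
then forces each class of a proper $n$-coloring to be dense, and an odd cycle
with pendant vertices gives a contradiction. For $r\geq1/\sqrt2$, a second
induction starts from the two-dimensional theorem. Of these ingredients we keep
only the odd cycle. Our proof has no cases and no induction, and it assumes no
earlier result on chromatic numbers.

Borsuk~\cite{Borsuk} showed that among $n$ closed sets covering the unit sphere
$S=S^{n-1}(1)$, one realizes the distance $2$. Hopf~\cite{Hopf} replaced $2$ by
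any given distance $d\in(0,2]$. We deduce Theorem~\ref{thm:main} from the
following refinement.

\begin{theorem}[Hopf covering theorem with an interior point]\label{thm:hopf}
Let $n\geq3$ and $0<d<2$, and let closed sets $F_1,\ldots,F_n$ cover $S$. Then,
for some $i$, an interior point of $F_i$ is at distance $d$ from a point
of~$F_i$.
\end{theorem}

Theorem~\ref{thm:hopf} can also be derived from Theorem~\ref{thm:main}, by the
rotation argument in~\cite[Section~4]{CV26}. Our contribution is to prove it
directly and to use the implication in the opposite direction.

From now on $n\geq3$, and closures and interiors of subsets of $S$ are taken
in~$S$. Put $a=1-d^2/2\in(-1,1)$, and let $G_a$ be the graph on $S$ in which $x$
and $y$ are adjacent if $\ip{x}{y}=a$, that is, if $\|x-y\|=d$. With $d=1/r$,
Theorem~\ref{thm:main} says that $G_a$ has no proper $n$-coloring.

\paragraph{Structure of the paper.}
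Section~\ref{sec:pins} converts a proper $n$-coloring into a closed cover. Its
ideas come from~\cite{CV24,CV26}, and we include full proofs.
Section~\ref{sec:hopf} proves Theorem~\ref{thm:hopf} and then
Theorem~\ref{thm:main}. Section~\ref{sec:discussion} comments on the limits of
the method.

\section{Passing to a closed cover via pins}\label{sec:pins}

The set of neighbors of a point $y$ in $G_a$ is
\[
N(y)=\bigl\{ay+\sqrt{1-a^2}\,w:\ w\in y^\perp,\ \|w\|=1\bigr\}.
\]
We call $w$ the \emph{direction} of the corresponding neighbor. Since $N(y)$ is
a sphere of dimension $n-2\geq1$, a hyperplane that does not contain $N(y)$ cuts
out a nowhere dense subset of it. Put $N(A)=\bigcup_{y\in A}N(y)$. Applying
small rotations to an edge shows that $N(A)$ is open whenever $A$ is open.

A \emph{pin} is a neighbor attached to a vertex in order to forbid one color
there. The next lemma is a form of~\cite[Lemma~2.2]{CV26}. We place the pins
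symmetrically, as was done for $n=3$ in~\cite{CV24}. Cycles are allowed to
repeat vertices.

\begin{lemma}\label{lem:cycle}
There are an odd cycle $(y_j)_{j\in\mathbb Z_m}$ in $G_a$ and pins
$z_{j,1},\ldots,z_{j,n-2}\in N(y_j)$ with the following property. For all points
$z'_{j,i}\in S$ close enough to $z_{j,i}$, there is a cycle
$(y'_j)_{j\in\mathbb Z_m}$ in $G_a$ with $z'_{j,i}\in N(y'_j)$ for all $j$
and~$i$.
\end{lemma}

\begin{proof}
Take an odd $m\geq3$ so large that $\alpha=\pi-\pi/m$ satisfies $\cos\alpha<a$.
Then $a=h^2+(1-h^2)\cos\alpha$ for some $h\in(0,1)$. As $m\alpha$ is a multiple
of $2\pi$, the points
\[
y_j=\bigl(\sqrt{1-h^2}\cos j\alpha,\ \sqrt{1-h^2}\sin j\alpha,\ h,\ 0,\ldots,0\bigr)
\]
form a cycle of length $m$. Let $\nu$ be the third coordinate vector. The vector
$\tau_j=\nu-hy_j$ is tangent to $S$ at $y_j$, and
$\ip{\tau_j}{y_{j\pm1}}=h(1-a)\neq0$. Choose pins at $y_j$ whose directions form
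a basis of $\{y_j,\tau_j\}^\perp$.

The conditions $\ip{y_j}{z_{j,i}}=\ip{y_j}{y_{j+1}}=a$ are $m(n-1)$ equations in
the $m(n-1)$ local coordinates of the points $y_j\in S$. Suppose that tangent
vectors $\xi_j\in y_j^\perp$ solve the linearized system. The pins force
$\xi_j=\lambda_j\tau_j$, and then the cycle edges force
$\lambda_j+\lambda_{j+1}=0$. Since $m$ is odd, all $\lambda_j$ vanish. Thus the
Jacobian is invertible, and the implicit function theorem applies.
\end{proof}

The first half of the next proof adapts the missing-color argument
of~\cite[Section~4]{CV26}, which is used there to show that
Theorem~\ref{thm:main} is stable under perturbations.

\begin{proposition}\label{prop:cover}
Let $C_1,\ldots,C_n$ be the classes of a proper coloring of $G_a$, and put
$D_i=\inte\overline{C_i}$. Then the closed sets
$F_i=\overline{C_i}\setminus N(D_i)$ cover $S$.
\end{proposition}

\begin{proof}
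Suppose that the open set $W=S\setminus\bigcup_iF_i$ is nonempty. We first show
that every color $k$ is dense in $W$. Fix $y\in W$ and let
$I=\{i\neq k:y\in\overline{C_i}\}$. For $i\in I$ we have $y\in N(D_i)$, so
$N(y)\cap D_i$ is a nonempty open subset of $N(y)$. Since $|I|\leq n-1$, we can
choose pins $z_i\in N(y)\cap D_i$, $i\in I$, one at a time so that their
directions are linearly independent. The functions $\ip{\cdot}{z_i}$ on $S$ then
have independent differentials at $y$. Move each $z_i$ slightly into $C_i$. By
the implicit function theorem, the moved pins have a common neighbor $y'$, which
can be made arbitrarily close to $y$. Only colors from $I\cup\{k\}$ occur near
$y$, and the pins forbid those in $I$. Hence $y'$ has color $k$.

Thus $W\subset D_k$ for every $k$, and therefore
$N(W)\subset\bigcap_kN(D_k)\subset W$. Rotate the configuration of
Lemma~\ref{lem:cycle} so that $y_0\in W$. Then the whole cycle and all its pins
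lie in $W$, so we can take $z'_{j,i}\in C_i$. The resulting odd cycle uses only
the colors $n-1$ and $n$, which is impossible.
\end{proof}

\section{Sliding an edge through a moving point}\label{sec:hopf}

We use the Borsuk--Ulam theorem~\cite{Borsuk} in the following form: if
$Q\subset\R^{n+1}$ is a convex body with $Q=-Q$, then every continuous odd map
$\partial Q\to\R^n$ has a zero. By a \emph{continuum} we mean a compact
connected metric space with more than one point. We need two standard facts.
\begin{enumerate}
\item[(i)] If a compact metric space contains no continuum, then each of its
points has arbitrarily small clopen (closed and open)
neighborhoods~\cite[Theorem~1.4.5]{Engelking}.
\item[(ii)] In a continuum, every closed neighborhood of a point contains a
continuum.
\end{enumerate}
The second follows from the first: otherwise a small clopen set around the point
would disconnect the continuum.

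Let $E=\{(x,y)\in S\times S:\ip{x}{y}=a\}$ be the compact space of ordered
edges. A map $g$ on $E$ is \emph{antisymmetric} if $g(y,x)=-g(x,y)$.

Hopf~\cite{Hopf} proved his theorem by sliding a segment along the geodesics
through a fixed point. Malyutin and Shirokov~\cite[Section~4]{MS} used his
method to obtain uncountably many solutions. We let the point move along a curve
and obtain a continuum of solutions. Connected solution sets of this kind are
familiar from Browder's theorem~\cite{Browder} and the parametrized Borsuk--Ulam
theorem~\cite{SSST}. We use neither result, but the extra equation below is in
the spirit of the proof of Browder's theorem by Solan and Solan~\cite{Solan}.

\begin{lemma}\label{lem:slide}
Let $g=(g_1,\ldots,g_{n-1}):E\to\R^{n-1}$ be continuous and antisymmetric.
Suppose that there is a nonempty open set $U\subset S$ such that $g_1(x,y)\geq0$
whenever $x\in U$. Then $Z=g^{-1}(0)$ contains a continuum.
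\end{lemma}

\begin{proof}
Suppose not. Choose $u\in U$ and a continuous path of rotations $R_s$,
$0\leq s\leq1$, such that $u_s=R_su$ traces a small circle inside $U$. This
circle is not contained in the plane $\spn e$ for any edge $e$. We claim that
there is a continuous antisymmetric function $\sigma:E\to[-1,1]$ with
\begin{equation}\label{eq:avoid}
u_{|\sigma(e)|}\notin\spn e\qquad\text{for all }e\in Z.
\end{equation}
Indeed, $u_s\notin\spn e$ is an open condition on $e$. By (i) and compactness,
$Z$ is covered by clopen subsets $Z_1,\ldots,Z_k$, none containing an edge
together with its reverse, such that for each $l$ a single value $s=s_l$ works
on all of $Z_l$. Given $(x,y)\in Z$, take the first $Z_l$ that contains $(x,y)$
or $(y,x)$, and put $\sigma(x,y)=s_l$ or $-s_l$, respectively. This function is
locally constant and antisymmetric on $Z$. Extend it to a continuous function
$E\to[-1,1]$ by Tietze's theorem, and replace the extension by
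$(\sigma(x,y)-\sigma(y,x))/2$. This proves the claim.

Write $a=\cos\theta$ with $0<\theta<\pi$. For $p=(v,s,t)$, where $v$ is a unit
vector in $u^\perp$ and $s,t\in[-1,1]$, put
\[
x(p)=R_{|s|}\Bigl(u\cos\frac{(1-t)\theta}{2}+v\sin\frac{(1-t)\theta}{2}\Bigr),
\qquad e(p)=\bigl(x(p),x(-p)\bigr).
\]
The points $x(p)$ and $x(-p)$ lie on a great circle through $u_{|s|}$, at signed
angles $(1-t)\theta/2$ and $-(1+t)\theta/2$ from it. So $e(p)$ is an edge whose
span contains $u_{|s|}$. By~\eqref{eq:avoid}, the odd map
\[
\Psi(p)=\bigl(s-\sigma(e(p)),\ g(e(p))\bigr)\in\R^n
\]
has no zeros. Its first coordinate is nonnegative when $s=1$. Its second
coordinate is nonnegative when $t=1$, because then $x(p)=u_{|s|}\in U$.

Let $B$ be the closed unit ball of $u^\perp$. Extend $\Psi$ to a continuous odd
map on the $(n+1)$-dimensional convex body $Q=B\times[-1,1]^2$ by
\[
\Psi(\lambda v,s,t)=\lambda\Psi(v,s,t)+(1-\lambda)(s,t,0,\ldots,0),
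\qquad 0\leq\lambda\leq1.
\]
At a point of $\partial Q$ with $\lambda<1$ we have $s=\pm1$ or $t=\pm1$, and
then the first or the second coordinate of $\Psi$, respectively, is nonzero.
Hence $\Psi$ has no zeros on $\partial Q$, contrary to the Borsuk--Ulam theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hopf}]
Suppose that
\begin{equation}\label{eq:noedge}
F_i\cap N(\inte F_i)=\varnothing\qquad\text{for every }i.
\end{equation}
The boundaries of the sets $F_i$ are nowhere dense, so the union of their
interiors is dense. In particular, we may assume that
$\inte F_1\neq\varnothing$. Following~\cite{CV26}, call $P(x)=\{i:x\in F_i\}$
the \emph{palette} of $x$. Since the sets are closed, $P(z)\subset P(x)$ for all
$z$ near $x$.

\medskip\noindent\textit{A continuum of edges with one palette.}
With the convention $\dist(\cdot,\varnothing)=1$, put
\[
\delta_i(x,y)=\dist(y,F_i)-\dist(x,F_i),\qquad
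g=(\delta_1,\ \delta_2-\delta_n,\ \ldots,\ \delta_{n-1}-\delta_n).
\]
Lemma~\ref{lem:slide}, with $U=\inte F_1$, gives a continuum $K\subset E$ on
which $\delta_1=0$ and $\delta_2=\cdots=\delta_n$. If this common value were
positive at $(x,y)\in K$, then $y$ would lie outside $F_2\cup\cdots\cup F_n$ and
hence in $\inte F_1$. Then $\delta_1=0$ would give $x\in F_1$, contrary
to~\eqref{eq:noedge}. A negative value is excluded in the same way. So all
$\delta_i$ vanish on $K$, and the two ends of each edge in $K$ have the same
palette.

Take an edge of $K$ whose palette $J$ has the least size. All nearby edges of
$K$ have palettes contained in $J$, hence equal to $J$. By (ii), we may replace
$K$ by a smaller continuum in which every edge has palette $J$.

\medskip\noindent\textit{The neighbors of a moving end fill an open set.}
At least one of the two projections of $K$ to $S$ is a continuum. Reversing the
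edges if necessary, assume that it is the set $L$ of second ends. Note that
$L\subset F_j$ for all $j\in J$. Fix $(x,y)\in K$ and
$y'\in L\setminus\{y,-y\}$, and let $O$ be an open neighborhood of $x$ in which
all palettes are contained in $J$.

The function $\ip{\cdot}{y'}$ is not constant on $N(y)$, so $O$ contains a point
of $N(y)\setminus N(y')$. Moving this point slightly toward or away from $y$, we
find that the open set
\[
\bigl\{z\in O:\ \ip{z}{y}-a\ \text{ and }\ \ip{z}{y'}-a\ \text{ have opposite signs}\bigr\}
\]
is nonempty. By density it contains an interior point $z$ of some $F_j$, and
$j\in J$ because $z\in O$. As $L$ is connected, $\ip{z}{\cdot}$ takes the value
$a$ on $L$. Thus $z$ has a neighbor in $L\subset F_j$, contrary
to~\eqref{eq:noedge}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given a proper $n$-coloring of $G_a$, consider the closed cover from
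Proposition~\ref{prop:cover}. For each $i$ we have $\inte F_i\subset D_i$, while
$F_i$ contains no neighbor of a point of $D_i$. This contradicts
Theorem~\ref{thm:hopf}.
\end{proof}

\section{Discussion}\label{sec:discussion}

Unlike Hopf's theorem, Theorem~\ref{thm:hopf} needs both $d<2$ and $n\geq3$. For
$d=2$, two complementary closed hemispheres, together with empty sets, give a
counterexample. For $n=2$ and $d=\sqrt2$, one can assign the four closed
quarters of the circle alternately to $F_1$ and $F_2$.

The longer argument of~\cite{CV26} gives something that ours does not: for
$1/2<r<1/\sqrt2$ it describes a finite subgraph with no proper
$n$-coloring~\cite[Remark~5.3]{CV26}. The stability theorems of that paper use
only the statement of Theorem~\ref{thm:main} and the pinned cycle, so with the
present proof they too become independent of Mycielski graphs.

\end{document}
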